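\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\tr}{{}^t\!}

\begin{document}

\title[The multiplicity formula for $\SL(n)$]
{A short proof of the multiplicity formula for $(\SL_n(E),\SL_n(F))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. Anandavardhanan and Prasad determined the dimension of the space of $\SL_n(F)$-invariant linear forms on an irreducible generic representation of $\SL_n(E)$ in terms of Whittaker models and base change from $\SU(n)$. We give a short proof of their theorem from the same results on $\GL(n)$. A lemma on segments replaces the regularized period integrals, and a matrix computation replaces the Galois cohomology.
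\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/F$ be a quadratic extension of $p$-adic fields and $G$ a reductive group over $F$. A conjecture of Prasad \cite{pra15} predicts the number of independent $G(F)$-invariant linear forms on a representation of $G(E)$ from the ways in which its Langlands parameter arises by base change. For generic representations $\pi$ of $\SL_n(E)$ this is a theorem of Anandavardhanan and Prasad \cite[Theorem 5.6]{ap18}. If $\pi$ has a Whittaker model for a non-degenerate character trivial on $N(F)$, where $N$ is the upper triangular unipotent group, then $\dim \Hom_{\SL_n(F)}[\pi,\C]$ is the number of parameters of $\SU(n)$ whose base change is the parameter of $\pi$. Otherwise the dimension is zero. We give a simpler proof of this statement, which is Theorem \ref{main} below, for all $n$ and all generic $\pi$, unitary or not.

The case $n=2$ goes back to \cite{ap03}, and multiplicity one for odd $n$ to \cite{ana05}. The only proof of the general case that we know is that of \cite{ap18}, also surveyed in \cite{ana21}. It starts from the results of Flicker and Matringe on $\GL(n)$ and has two substantial steps. The first is the Whittaker condition. This is deduced from an integral formula for the $\GL_n(F)$-invariant form, which rests on a theorem of Ok and on the regularization carried out in \cite[\S 7]{am17} by means of the Rankin--Selberg theory of the Asai $L$-function. An algebraic argument is also given in \cite[\S 4]{ap18}, but it is written for tempered representations and does not reach the non-unitary ones. The extension to non-generic unitary representations in \cite{am23} again uses explicit integrals. The second step counts the fiber of base change by lifting parameters from $\SU(n)$ to $\U(n)$. It uses Tate's theorem on the vanishing of $H^2$, a twisted version of that theorem, and the description of base change for $\U(n)$.

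We take the same results on $\GL(n)$ as known, and replace both steps. There are two ingredients. First, no shifted derivative of a generic conjugate self-dual representation, apart from the last one, has a conjugate self-dual subquotient. This is seen by looking at a longest segment (Lemma \ref{segments}), and it makes the algebraic approach work for every generic representation. Second, an extension of a projective parameter from $E$ to $F$ is the same thing as an invertible eigenvector, up to scalars, in the Asai representation (Proposition \ref{fiber}). The eigencharacter is precisely the character with respect to which the representation of $\GL_n(E)$ is distinguished, so there is no obstruction to compute. Both sides of the formula then count the orbits of one finite group on one set. Beyond the results quoted in \S\ref{prelim}, we need no period integral, no $L$-function, no $H^2$, no parameter of $\U(n)$, and no separation of cases by the parity of $n$.

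Several ideas are borrowed. The sets $X,Y,Z$ of \S\ref{count} and the expression of the multiplicity through them come from \cite{ap03,ana05,ap18}. Lemma \ref{step} is the inductive step of \cite[\S 4]{ap18}, which has its origin in \cite{fli93,akt04}. Arguments that produce linked segments from an extremal one occur in \cite{mat11} and, for shifted derivatives, in \cite{cs21}; the absence of linked segments is also what controls the poles in \cite{am17}. The relation between bilinear forms, Asai representations and parameters of $\U(n)$ is in \cite[\S\S 3, 7, 8]{ggp12}, and the square root argument of \S\ref{galois} is classical. We prove all the intermediate statements of \S\S\ref{count}--\ref{galois}, including the borrowed ones.

\section{Preliminaries}\label{prelim}

Throughout, $F$ is a finite extension of $\mathbb Q_p$, $\sigma$ is the non-trivial automorphism of the quadratic extension $E/F$, and $n\geq 2$. Representations of $p$-adic groups are smooth and complex. For $k=E,F$, a character of $k^\times$ is viewed as a character of $\GL_m(k)$ through the determinant, and of $W'_k=W_k\times\SL_2(\C)$ through class field theory. Put $\nu=|\det|_E$, so that $\nu^{1/2}=|\det|_F$ on $\GL_m(F)$. For an irreducible representation $\tau$ of $\GL_m(E)$ put $\tau^*=(\tau^\sigma)^\vee$. We call $\tau$ \emph{conjugate self-dual} if $\tau^*\cong\tau$, and \emph{$\alpha$-distinguished}, for a character $\alpha$ of $F^\times$, if $\Hom_{\GL_m(F)}[\tau,\alpha]\neq0$. When $\alpha=1$ we say \emph{distinguished}. Every $\alpha$ extends to a character $\wt\alpha$ of $E^\times$, and $\tau$ is $\alpha$-distinguished exactly when $\tau\otimes\wt\alpha^{-1}$ is distinguished.

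Fix a non-trivial character $\psi_0$ of $E/F$, and put $\psi(u)=\psi_0(\sum u_{i,i+1})$ for $u\in N(E)$. The character $x\mapsto\psi_0(ax)$ is trivial on $F$ only for $a\in F$. Hence the non-degenerate characters of $N(E)$ trivial on $N(F)$ are the $\psi_t(u)=\psi(tut^{-1})$ with $t\in\GL_n(F)$ diagonal. We use freely the uniqueness of Whittaker functionals for $\GL_n(E)$ \cite{bz76}.

An irreducible generic representation $\pi$ of $\SL_n(E)$ occurs in an irreducible generic representation $\wt\pi$ of $\GL_n(E)$, whose restriction to $\SL_n(E)$ is a finite direct sum of irreducible representations. If $\wt\rho:W'_E\to\GL_n(\C)$ is the Langlands parameter of $\wt\pi$, then the parameter $\rho_\pi$ of $\pi$ is by definition its projection to $\PGL_n(\C)$ \cite{gk82}. The correspondence $\wt\pi\mapsto\wt\rho$ is injective on isomorphism classes and compatible with twists by characters.

Embed $\GL_k$ in the upper left corner of $\GL_n$. Let $P_k=\GL_{k-1}\ltimes U_k$ be the mirabolic subgroup of $\GL_k$, with unipotent radical $U_k$. For a representation $\tau$ of $P_k(E)$, $k\geq2$, the twisted spaces of coinvariants
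\[
\Psi^-\tau=\nu^{-1/2}\tau_{U_k(E)},\qquad \Phi^-\tau=\nu^{-1/2}\tau_{U_k(E),\psi}
\]
are representations of $\GL_{k-1}(E)$ and $P_{k-1}(E)$ respectively. For $0<j<n$ the $j$-th derivative of $\wt\pi$ is the representation $\wt\pi^{(j)}=\Psi^-(\Phi^-)^{j-1}\wt\pi$ of $\GL_{n-j}(E)$.

A \emph{segment} of length $l$ is a sequence $\Delta=\{\xi,\nu\xi,\dots,\nu^{l-1}\xi\}$ with $\xi$ irreducible supercuspidal, and $\delta(\Delta)$ denotes the irreducible quotient of $\xi\times\dots\times\nu^{l-1}\xi$. Applying $*$ to each term gives a segment $\Delta^*$, in the reverse order. Two segments are \emph{linked} if their union is a segment and neither contains the other. The following is \cite[9.4, 9.6, 9.7]{zel80} combined with the Leibniz rule \cite[4.5, 4.6]{bz77}.

\begin{proposition}\label{zel}
Let $\wt\pi$ be an irreducible generic representation of $\GL_n(E)$.
\begin{enumerate}
\item We have $\wt\pi\cong\delta(\Delta_1)\times\dots\times\delta(\Delta_r)$ for pairwise unlinked segments $\Delta_i$, unique up to order. The segments of $\wt\pi^*$ are the $\Delta_i^*$.
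\item Each $\wt\pi^{(j)}$ has finite length. The cuspidal support of any of its irreducible subquotients has the form $\Delta_1'+\dots+\Delta_r'$, where $\Delta'_i$ is obtained from $\Delta_i$ by deleting some initial terms, possibly none or all.
\end{enumerate}
\end{proposition}

Next we recall Flicker's result \cite[Propositions 11 and 12]{fli91}.

\begin{proposition}\label{flicker}
An irreducible distinguished representation of $\GL_m(E)$ is conjugate self-dual, and its $\GL_m(F)$-invariant linear form is unique up to scalars.
\end{proposition}

Fix $s\in W_F\smallsetminus W_E$. The Asai representation $\As(\wt\rho)$ of $W'_F$, that is, the tensor induction of $\wt\rho$, acts on $n\times n$ matrices by
\begin{equation}\label{asai}
w\cdot B=\wt\rho(sws^{-1})\,B\,\tr\wt\rho(w)\quad(w\in W'_E),\qquad s\cdot B=\wt\rho(s^2)\,\tr B .
\end{equation}
Since the transfer $W_F^{\rm ab}\to W_E^{\rm ab}$ corresponds to the inclusion $F^\times\subset E^\times$, these formulas give
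\begin{equation}\label{twist}
\As(\wt\rho\otimes\chi)=\As(\wt\rho)\otimes\chi|_{F^\times}.
\end{equation}
The parameter $\wt\rho$ is \emph{conjugate orthogonal} if $\As(\wt\rho)$ fixes an invertible matrix $B$. This is the definition of \cite[\S 3]{ggp12}, written for the bilinear form $\tr xB^{-1}y$. The next theorem is due to Matringe \cite[Theorem 5.2]{mat11}, the case of discrete series coming from \cite{kab04,akt04,ar05}; for this formulation see \cite[Theorem 3.1]{ana21}. As in \cite{ap18}, it is the link between distinction and parameters.

\begin{theorem}\label{matringe}
An irreducible generic representation of $\GL_n(E)$ is distinguished if and only if its parameter is conjugate orthogonal.
\end{theorem}

\section{Invariant linear forms for $(\SL_n(E),\SL_n(F))$}\label{count}

Fix $\pi\subset\wt\pi$ as above, and put
\begin{align*}
X&=\{\alpha\in\widehat{F^\times}\mid \wt\pi\text{ is $\alpha$-distinguished}\},\\
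Z&=\{\chi\in\widehat{E^\times}\mid \wt\pi\otimes\chi\cong\wt\pi\},\qquad
Y=\{\chi\in Z\mid\chi|_{F^\times}=1\}.
\end{align*}
The group $Z$ is finite, since its elements satisfy $\chi^n=1$. It acts on $X$ by $\alpha\mapsto\alpha\,\chi^{-1}|_{F^\times}$, and every stabilizer is $Y$. The set $X$ is allowed to be empty.

Realize $\wt\pi$ in its $\psi$-Whittaker model. By the uniqueness of this model, $Z$ acts on it by the operators $(A_\chi W)(g)=\chi(g)W(g)$, which satisfy
\begin{equation}\label{commute}
\wt\pi(g)A_\chi=\chi(g)A_\chi\wt\pi(g)\qquad(g\in\GL_n(E)).
\end{equation}
Thus $\wt\pi$ is the direct sum of the $\SL_n(E)$-stable subspaces
\[
\pi_\eta=\{W\mid A_\chi W=\eta(\chi)W\text{ for all }\chi\in Z\},\qquad\eta\in\widehat Z .
\]

\begin{lemma}\label{packet}
We have $\pi=\pi_\eta$ for some $\eta\in\widehat Z$. Moreover, $\pi$ is generic for some non-degenerate character of $N(E)$ trivial on $N(F)$ if and only if $\eta|_Y=1$.
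\end{lemma}

\begin{proof}
The finite abelian group $\GL_n(E)/E^\times\SL_n(E)$ acts on $\End_{\SL_n(E)}(\wt\pi)$ by conjugation. By Schur's lemma the eigenvectors are the multiples of the $A_\chi$, so these operators span the algebra. As $\pi$ is the image of an idempotent of this algebra, it is a sum of spaces $\pi_\eta$. Being irreducible, it is one of them.

For diagonal $t$, the $\psi_t$-Whittaker functionals on $\wt\pi$ are the multiples of $\lambda_t:W\mapsto W(t)$, and $\lambda_t\circ A_\chi=\chi(\det t)\lambda_t$. So $\pi_\eta$ is $\psi_t$-generic exactly when $\eta(\chi)=\chi(\det t)$ for all $\chi\in Z$. The characters $\chi\mapsto\chi(a)$, $a\in F^\times$, form a subgroup of $\widehat Z$ whose annihilator is $Y$. They are therefore all the characters of $Z$ trivial on $Y$.
\end{proof}

The next proof uses Proposition \ref{fixed}, which is proved in \S\ref{whittaker} independently of this section.

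\begin{proposition}\label{multiplicity}
If $\pi$ is generic for some non-degenerate character of $N(E)$ trivial on $N(F)$, then $\dim\Hom_{\SL_n(F)}[\pi,\C]=|X/Z|$. Otherwise $\Hom_{\SL_n(F)}[\pi,\C]=0$.
\end{proposition}

\begin{proof}
The group $\GL_n(F)/\SL_n(F)=F^\times$ acts on $D=\Hom_{\SL_n(F)}[\wt\pi,\C]$, and its finite index subgroup $F^{\times n}$ acts by scalars. Hence
\[
D=\bigoplus_{\alpha\in X}D_\alpha,\qquad D_\alpha=\Hom_{\GL_n(F)}[\wt\pi,\alpha],
\]
and each $D_\alpha$ is a line by Proposition \ref{flicker}. By \eqref{commute}, composition with the $A_\chi$ permutes these lines according to the action of $Z$ on $X$. For $\chi\in Y$, the operator $A_\chi$ commutes with $\GL_n(F)$ and $N(E)$ and fixes the Whittaker functional $W\mapsto W(1)$. By Proposition \ref{fixed} it acts trivially on each $D_\alpha$.

As a representation of $Z$, therefore, $D$ is the sum of $|X/Z|$ copies of the regular representation of $Z/Y$. Its $\eta$-eigenspace is $\Hom_{\SL_n(F)}[\pi_\eta,\C]$, which thus has dimension $|X/Z|$ if $\eta|_Y=1$, and $0$ if not. Now apply Lemma \ref{packet}.
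\end{proof}

\section{Distinction by $\GL_n(F)$ and Whittaker functionals}\label{whittaker}

\begin{proposition}\label{fixed}
Let $\wt\pi$ be an irreducible generic representation of $\GL_n(E)$, and $\lambda\neq0$ a $\psi$-Whittaker functional on it. Let $A$ be a linear endomorphism of $\wt\pi$ that commutes with $\GL_n(F)$ and $N(E)$ and satisfies $\lambda\circ A=\lambda$. Then $\ell\circ A=\ell$ for every $\alpha$ and every $\ell\in\Hom_{\GL_n(F)}[\wt\pi,\alpha]$.
\end{proposition}

We will descend from $P_n$ to $P_1$ one step at a time. The first lemma describes what can be lost at a step, and the second shows that nothing is.

\begin{lemma}\label{step}
For $k\geq2$ and a representation $\tau$ of $P_k(E)$, there is an exact sequence
\[
0\to\Hom_{\GL_{k-1}(F)}[\nu^{1/2}\Psi^-\tau,\C]\to\Hom_{P_k(F)}[\tau,\C]\to\Hom_{P_{k-1}(F)}[\Phi^-\tau,\C].
\]
It is compatible with all linear endomorphisms of $\tau$ that commute with $P_k(F)$ and $U_k(E)$.
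\end{lemma}

\begin{proof}
The space $\tau_{U_k(F)}$ is a representation of $\GL_{k-1}(F)\ltimes(E/F)^{k-1}$. Since $E/F$ is a line over $F$, this group is a copy of $P_k(F)$. Its Bernstein--Zelevinsky exact sequence \cite[Proposition 3.2]{bz77}, restricted to $\GL_{k-1}(F)$, is
\[
0\to\ind_{P_{k-1}(F)}^{\GL_{k-1}(F)}\bigl(\tau_{U_k(E),\psi}\bigr)\to\tau_{U_k(F)}\to\tau_{U_k(E)}\to0,
\]
with unnormalized compact induction. Apply $\Hom_{\GL_{k-1}(F)}[-,\C]$. The last two terms give the first two terms of the asserted sequence. The modulus character of $P_{k-1}(F)$ is $|\det|_F=\nu^{1/2}$, so by Frobenius reciprocity \cite[2.29]{bz76} the induced term gives
\[
\Hom_{P_{k-1}(F)}[\tau_{U_k(E),\psi},\nu^{1/2}]=\Hom_{P_{k-1}(F)}[\Phi^-\tau,\C].
\]
All these constructions are functorial in $\tau$ as a representation of $\GL_{k-1}(F)\ltimes U_k(E)$.
\end{proof}

\begin{lemma}\label{segments}
Let $\wt\pi$ be an irreducible generic conjugate self-dual representation of $\GL_n(E)$, and let $0<j<n$. Then no irreducible subquotient of $\nu^{1/2}\wt\pi^{(j)}$ is conjugate self-dual.
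\end{lemma}

\begin{proof}
Suppose that $\nu^{1/2}\mu$ is conjugate self-dual, with $\mu$ an irreducible subquotient of $\wt\pi^{(j)}$. In the notation of Proposition \ref{zel}, the cuspidal support $\Delta_1'+\dots+\Delta'_r$ of $\mu$ is then stable under $\xi\mapsto\nu^{-1}\xi^*$. It is non-empty because $j<n$.

Among the indices $i$ with $\Delta_i'\neq\emptyset$, choose one for which $\Delta_i$ is longest, and let $\xi$ be the last term of $\Delta_i$. Then $\xi\in\Delta_i'$, so $\nu^{-1}\xi^*\in\Delta_m'\subset\Delta_m$ for some $m$. Now $\Delta_i^*$ begins with $\xi^*$. Thus $\Delta_m$ contains the term just before the beginning of $\Delta_i^*$. It follows that $\Delta_m\cup\Delta_i^*$ is a segment and that $\Delta_m\not\subset\Delta_i^*$. Nor can $\Delta_m$ contain $\Delta_i^*$, for it would then be longer than $\Delta_i$. So $\Delta_m$ and $\Delta_i^*$ are linked. This is impossible, as both are segments of $\wt\pi\cong\wt\pi^*$.
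\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed}]
We may assume that $\ell\neq0$ and, after twisting by $\wt\alpha^{-1}$, that $\alpha=1$. Then $\wt\pi$ is conjugate self-dual by Proposition \ref{flicker}. For $0<j<n$, Lemma \ref{segments} and Proposition \ref{flicker} show that no irreducible subquotient of $\nu^{1/2}\wt\pi^{(j)}$ is distinguished. Having finite length, $\nu^{1/2}\wt\pi^{(j)}$ carries no non-zero $\GL_{n-j}(F)$-invariant form. Lemma \ref{step}, applied to $\tau=(\Phi^-)^{j-1}\wt\pi$ for $j=1,\dots,n-1$, now gives injections
\[
\Hom_{P_n(F)}[\wt\pi,\C]\hookrightarrow\Hom_{P_{n-1}(F)}[\Phi^-\wt\pi,\C]\hookrightarrow\dots\hookrightarrow\Hom_{P_1(F)}[(\Phi^-)^{n-1}\wt\pi,\C].
\]
The last space is $\Hom_{N(E)}[\wt\pi,\psi]=\C\lambda$. Since $A$ commutes with every $P_k(F)$ and $U_k(E)$, it descends to each $(\Phi^-)^j\wt\pi$ and is compatible with these injections. It acts trivially on the last space, hence on the first, which contains $\ell$.
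\end{proof}

\section{Base change from $\SU(n)$ and the Asai representation}\label{galois}

The dual group of $\SU(n)$ is $\PGL_n(\C)$. The group $W'_E$ acts trivially on it, and $s$ acts by $\theta(g)=J\,\tr g^{-1}J^{-1}$, where $J$ is anti-diagonal with alternating entries $\pm1$, so that $\tr J=\pm J$. Parameters of $\SU(n)$ are classes of cocycles for this action, and base change is the restriction map
\[
P\Phi:H^1(W'_F,\PGL_n(\C)[\theta])\longrightarrow H^1(W'_E,\PGL_n(\C)).
\]
A cocycle extending a parameter of $W'_E$ automatically satisfies the usual continuity and semisimplicity conditions, because $W'_E$ is open of index two. We keep $\pi,\wt\pi,\wt\rho,X,Z$ as before.

\begin{proposition}\label{fiber}
The fiber $P\Phi^{-1}(\rho_\pi)$ is in bijection with $X/Z$.
\end{proposition}

\begin{proof}
The fiber is the set of cocycles $c$ with $c|_{W'_E}=\rho_\pi$, modulo the centralizer of $\rho_\pi$ in $\PGL_n(\C)$. Such a cocycle is the same as an element $c(s)\in\PGL_n(\C)$ with
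\[
\rho_\pi(sws^{-1})=c(s)\,\theta(\rho_\pi(w))\,c(s)^{-1}\quad(w\in W'_E),\qquad\rho_\pi(s^2)=c(s)\,\theta(c(s)).
\]
Represent $c(s)$ by $BJ^{-1}$, with $B\in\GL_n(\C)$ determined up to scalars. The conditions become the following equalities up to scalars:
\[
\wt\rho(sws^{-1})=B\,\tr\wt\rho(w)^{-1}B^{-1},\qquad\wt\rho(s^2)=B\,\tr B^{-1}.
\]
By \eqref{asai}, they say precisely that \emph{$B$ is an eigenvector of $\As(\wt\rho)$}. Let $\alpha_B$ be its eigencharacter, viewed as a character of $F^\times$. By \eqref{twist}, a character $\alpha$ is of the form $\alpha_B$ exactly when $\wt\rho\otimes\wt\alpha^{-1}$ is conjugate orthogonal. By Theorem \ref{matringe}, this means that $\alpha\in X$.

An element $g\in\GL_n(\C)$ centralizes $\rho_\pi$ if and only if $g\wt\rho g^{-1}=\wt\rho\otimes\chi$ for some character $\chi$, and the characters which arise are exactly those of $Z$. Such a $g$ replaces $c(s)$ by $g\,c(s)\,\theta(g)^{-1}$, and hence $B$ by $gB\,\tr g$. The map $B\mapsto gB\,\tr g$ intertwines $\As(\wt\rho)$ with $\As(g\wt\rho g^{-1})=\As(\wt\rho)\otimes\chi|_{F^\times}$, so it replaces $\alpha_B$ by $\alpha_B\,\chi^{-1}|_{F^\times}$. Therefore $B\mapsto\alpha_B$ induces a surjection from the fiber onto $X/Z$.

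For injectivity, take $B,B'$ with the same image in $X/Z$. After acting on one of them by a suitable $g$, we may assume that $\alpha_B=\alpha_{B'}$. Write $B'=TB$. The first formula of \eqref{asai} shows that $T$ commutes with $\wt\rho$, and the second that $TB=B\,\tr T$. Since $T$ is invertible, it has a square root $g$ which is a polynomial in $T$. Then $g$ commutes with $\wt\rho$ and $gB=B\,\tr g$, so $gB\,\tr g=g^2B=B'$. Thus $B$ and $B'$ define the same point of the fiber.
\end{proof}

We can now state and prove the theorem of Anandavardhanan and Prasad.

\begin{theorem}\label{main}
Let $\pi$ be an irreducible admissible generic representation of $\SL_n(E)$. The space $\Hom_{\SL_n(F)}[\pi,\C]$ is non-zero exactly when both of the following hold:
\begin{enumerate}
\item $\rho_\pi$ lies in the image of $P\Phi$;
\item $\pi$ is generic for some non-degenerate character of $N(E)$ trivial on $N(F)$.
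\end{enumerate}
In that case,
\[
\dim_\C\Hom_{\SL_n(F)}[\pi,\C]=|P\Phi^{-1}(\rho_\pi)|.
\]
\end{theorem}

\begin{proof}
If (2) fails, the space is zero by Proposition \ref{multiplicity}. If (2) holds, Propositions \ref{multiplicity} and \ref{fiber} show that its dimension is $|X/Z|=|P\Phi^{-1}(\rho_\pi)|$, which is non-zero exactly when (1) holds.
\end{proof}

\begin{remark}
Outside the results quoted in \S\ref{prelim}, the characteristic of $F$ was used only for the finiteness of $F^\times/F^{\times n}$ and $E^\times/E^{\times n}$. Granting those results, the same proof applies to separable quadratic extensions of non-archimedean local fields of characteristic prime to $n$. The separate results of \cite{ap18} over finite fields are not part of Theorem \ref{main} and are not treated here.
\end{remark}

\end{document}
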